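\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Slide}{\mathrm{Slide}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\glue}{\mathrm{glue}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\fin}{\mathrm{end}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\kUnd}{\underline{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\def\multichoose#1#2{\left<\genfrac{}{}{0pt}{}{#1}{#2}\right>}

\title[Cutting algorithms on trees in $\Mbar_{0,n+3}$]{Cutting algorithms and tournaments on trees arising from products of Kapranov classes on $\Mbar_{0,n+3}$}
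\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reimer-Berg gave a bijection between the \textit{slide trees} and the \textit{tournament trees} that count a top-degree product of $\omega$ classes on $\Mbar_{0,n+3}$. We extend this result to all \textit{linked} products of pullbacks of $\psi$ classes, a family that includes every mixed product of $\psi$ and $\omega$ classes.

Our bijection passes through labeled trees with prescribed degrees that satisfy a marriage condition at each vertex, and so gives a nonrecursive formula for these intersection numbers. We show that the linking hypothesis cannot be dropped for even one pair of factors. We also show that tournament points are not always limits of hyperplane sections.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar_{0,n+3}$ denote the moduli space of stable rational curves with marked points $a<b<c<1<\cdots<n$. The cotangent line at the point $i$ defines the \textbf{psi class} $\psi_i$. Pulling $\psi_i$ back from the space that remembers only $a,b,c,1,\ldots,i$ gives the \textbf{omega class} $\omega_i$.

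By a \textbf{composition of $n$} we mean a tuple $\kUnd=(k_1,\ldots,k_n)$ of nonnegative integers with sum $n$. Gillespie, Griffin, and Levinson computed $\psi^{\kUnd}=\prod\psi_i^{k_i}$ and $\omega^{\kUnd}=\prod\omega_i^{k_i}$ by counting \textbf{slide trees}, and also computed $\omega^{\kUnd}$ by counting \textbf{tournament trees}. They asked for a bijection between the two models \cite[Problem 6.1]{GGL22}, and Reimer-Berg constructed one.

\begin{proposition}[From \cite{GGL22}, \cite{GGL23}, and \cite{RB}]\label{prop:known}
For every composition $\kUnd$ of $n$,
$$\int_{\Mbar_{0,n+3}}\psi^{\kUnd}=|\Slide^\psi(\kUnd)|\qquad\text{and}\qquad\int_{\Mbar_{0,n+3}}\omega^{\kUnd}=|\Slide^\omega(\kUnd)|=|\Tour(\kUnd)|,$$
and there is an explicit bijection $\Slide^\omega(\kUnd)\to\Tour(\kUnd)$.
\end{proposition}

The second integral is the \textbf{asymmetric multinomial coefficient} $\multichoose{n}{\kUnd}$ of \cite{CGM}. The bijection in \cite{RB} is an insertion algorithm that follows the recursion for these coefficients. It is specific to $\omega^{\kUnd}$, and its surjectivity is deduced from the geometric count of slide trees. Here we allow each factor to have its own forgetting map.

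Put $V=\{b,c,1,\ldots,n\}$. A \textbf{factor} on a finite set $W$ is a pair $f=(S,i)$ with $i\in S\subseteq W$ and $|S|\geq2$. We call $i$ its \textbf{center} and $S$ its \textbf{support}. Its \textbf{Kapranov class} $\psi_f$ is the pullback of $\psi_i$ from $\Mbar_{0,S\cup\{a\}}$ to $\Mbar_{0,W\cup\{a\}}$. A \textbf{monomial} $P$ is a sequence of factors, and $\psi_P$ is the product of their classes. A monomial on $V$ has \textbf{type $\kUnd$} if it has $n$ factors, $k_j$ of which are centered at $j$ for each $j\in[n]$. Any $n$ factors on $V$ leave at least two points unused as centers, so after relabeling they have some type $\kUnd$.

\begin{definition}
A monomial is \textbf{linked} if any two of its factors $(S,i)$ and $(S',i')$ satisfy $i\in S'$ or $i'\in S$.
\end{definition}

Write $V_m=\{b,c,1,\ldots,m\}$. The classes $\psi_i$ and $\omega_i$ come from the factors $(V,i)$ and $(V_i,i)$. We regard $\psi^{\kUnd}$ and $\omega^{\kUnd}$ as monomials by listing their factors in increasing order of center. A monomial with nested supports is linked, so every product of $\psi$ and $\omega$ classes is linked. In general the supports need not be nested, and the points that are not centers may be distributed among them arbitrarily.

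We define sets of trees $\Slide(P)$ and $\Tour(P)$ for every monomial of type $\kUnd$ (Definitions \ref{def:slide} and \ref{def:tour}). Our main result is the following, and its proof uses no geometry.

\begin{theorem}\label{thm:main}
For every linked monomial $P$ of type $\kUnd$, there is an explicit bijection
$$F:\Slide(P)\to\Tour(P)$$
with an explicit inverse. For $P=\omega^{\kUnd}$ these sets are $\Slide^\omega(\kUnd)$ and $\Tour(\kUnd)$, and for $P=\psi^{\kUnd}$ the first is $\Slide^\psi(\kUnd)$.
\end{theorem}

The idea is that a slide tree and a tournament tree record two ways of taking apart one tree with \emph{vertex} set $V$. The \textbf{branches} of a tree $\tau$ at a vertex $v$ are the vertex sets of the components of $\tau-v$. A set of factors \textbf{meets} a set $X$ if one of their supports intersects $X$. Factors in different positions of a monomial always count as distinct.

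\begin{definition}\label{def:adm}
Let $Q$ be a monomial on $W$, and let $Q_v$ be the set of its factors centered at $v$. A tree $\tau$ with vertex set $W$ is \textbf{admissible} for $Q$ if, for every $v\in W$,
\begin{enumerate}[label=(A\arabic*)]
\item $v$ has degree $|Q_v|+1$, and
\item every nonempty $J\subseteq Q_v$ meets at least $|J|+1$ branches at $v$.
\end{enumerate}
We write $\Adm(Q)$ for the set of admissible trees.
\end{definition}

\begin{theorem}\label{thm:formula}
If $P$ is a linked monomial of type $\kUnd$, then $\int_{\Mbar_{0,n+3}}\psi_P=|\Adm(P)|$.
\end{theorem}

For instance, $\multichoose{n}{\kUnd}$ counts the trees on $V$ in which each $j\in[n]$ has degree $k_j+1$ and every branch at a non-leaf vertex $j$ contains a label smaller than $j$.

We also extend the column-restricted parking functions of \cite{CGM}. Call $P$ \textbf{flagged} if each support is some $V_m$, and call $m$ the \textbf{level} of that factor. Let $w=w_1\cdots w_n$ be a word of content $\kUnd$. Give the occurrences of each letter $j$, from left to right, the levels of the factors centered at $j$ in weakly decreasing order. Let $m_r$ be the level given to position $r$.

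\begin{theorem}\label{thm:words}
If $P$ is a flagged monomial of type $\kUnd$, then $\Slide(P)$ and $\Tour(P)$ are in explicit bijection with the words $w$ of content $\kUnd$ such that
\begin{equation}\label{eq:words}
\#\{j\in[n]: j>m_r,\ j\notin\{w_r,\ldots,w_n\}\}<r\qquad\text{for all }r\in[n].
\end{equation}
\end{theorem}

One would like Theorem \ref{thm:main} to hold for all monomials. This is false for every $\kUnd$ for which the linking hypothesis is not automatic.

\begin{theorem}\label{thm:sharp}
If $\kUnd$ has at least two nonzero entries, then there is a monomial $P$ of type $\kUnd$ in which exactly one pair of factors violates the linking condition and $|\Slide(P)|<|\Tour(P)|$.
\end{theorem}

The integrals of the classes $\psi_P$ are among the \emph{Kapranov degrees} of Brakensiek, Eur, Larson, and Li \cite{BELL}, who gave a positive recursion for all such degrees. Our slide rule is an unrolled form of that recursion, with the choices made as in \cite{GGL22}. Condition (A2) is Postnikov's dragon marriage condition \cite{Pos}. When there is only one center, Theorem \ref{thm:formula} is contained in a theorem of Castravet and Tevelev \cite[Theorem 3.2]{CT}. When there are two centers and both lie in every support, it is contained in \cite[Theorem D]{BELL}. A bijection between $\Slide^\psi(\kUnd)$ and words is sketched in \cite[Section 6]{GGL22}. Other related work includes \cite{RS}, on Kapranov degrees attached to graphs, and \cite{GLRS}, on tropical computation of limits of $\psi$ hypersurfaces.

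The paper is organized as follows. Section 2 collects background, and Section 3 develops the slide rule for an arbitrary monomial. Section 4 constructs $F$ and proves Theorems \ref{thm:main} and \ref{thm:formula}. Section 5 proves Theorem \ref{thm:words}. Section 6 proves Theorem \ref{thm:sharp} and shows that the points $\Tour(1,1,1)$ are not a limit of hyperplane sections.

\section{Background}

\subsection{The moduli space and its strata}

A tree with labeled leaves is \textbf{stable} if every internal vertex has degree at least $3$, and \textbf{trivalent} if every internal vertex has degree $3$. We root stable trees at the leaf $a$, so that ``above'' means ``towards $a$''. For an internal vertex $u$, let $\Ch(u)$ be its set of children and $L(u)$ the set of leaves below it. For a leaf $u\neq a$, put $L(u)=\{u\}$.

The closure of the locus of curves with dual tree $T$ is the \textbf{boundary stratum}
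$$X_T\cong\prod_{u\text{ internal}}\Mbar_{0,\Ch(u)\cup\{a\}},$$
where in each factor $a$ stands for the edge above $u$. For $A\subset W$ with $2\leq|A|<|W|$, let $D_A\subset\Mbar_{0,W\cup\{a\}}$ be the boundary divisor on which a node separates $A$ from the other points.

If $a$ and $b$ have a common neighbor in a trivalent tree, we omit them and write the rest of the tree with nested parentheses, as in $(c,(1,2))$.

\subsection{Kapranov classes}

The classes $\psi_f$ are basepoint free \cite{Kap}, and in particular nef. For a factor $f=(S,i)$ on $W$ and a point $q\in S\setminus\{i\}$, set
$$\cA(f,q)=\{A\subset W: i\in A,\ q\notin A,\ |A\cap S|\geq2\}.$$
On $\Mbar_{0,S\cup\{a\}}$, the class $\psi_i$ is the sum of the boundary divisors that separate $i$ from $a$ and $q$ (see \cite[Section 1]{GGL22}). Pulling back gives
\begin{equation}\label{eq:boundary}
\psi_f=\sum_{A\in\cA(f,q)}[D_A].
\end{equation}

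The class $\omega_r$ defines a map $|\omega_r|$ to $\PP^r$. On a smooth curve with marked points $p_j$ and $p_a=\infty$, its coordinates are $1/(p_r-p_j)$ for $j\in V_r\setminus\{r\}$ (see \cite[Section 2]{GGL22}).

\subsection{Slide trees}

We recall the rules of \cite{GGL22}. Let $u$ be the parent of the leaf $i$ in a stable tree. An \textbf{$i$-slide} inserts a vertex $u'$ in the edge above $u$ and moves some children of $u$ to $u'$. The child leading to the smallest leaf of $L(u)\setminus\{i\}$ must move. The leaf $i$ and at least one other child must stay.

The set $\Slide^\psi(\kUnd)$ consists of the trees obtained from the star on all $n+3$ leaves by $k_1$ successive $1$-slides, then $k_2$ successive $2$-slides, and so on. For $\Slide^\omega(\kUnd)$, one begins with the star on $a,b,c$. For $i=1,\ldots,n$ in turn, one attaches the leaf $i$ to any internal vertex and then performs $k_i$ successive $i$-slides.

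\subsection{Tournament trees}

The \textbf{lazy tournament} of a trivalent tree \cite{GGL23} labels its edges as follows. Each leaf edge begins with the label of its leaf. In each round, consider the vertices having two labeled edges, with labels $i<j$, and one unlabeled edge $e$. Choose the one with $i$ largest, and say that $j$ \textbf{wins} the round. The edge $e$ is labeled $i$ if it is adjacent to an edge whose label is larger than $i$ and different from $j$. Otherwise it is labeled $j$. The tournament ends when all edges are labeled.

The set $\Tour(\kUnd)$ consists of the trivalent trees in which $a$ and $b$ have a common neighbor and each $j\in[n]$ wins exactly $k_j$ rounds.

\section{Preliminaries on slide trees of monomials}

We first describe how a factor behaves when a vertex is split in two.

\begin{definition}
Let $A\subset W$ with $2\leq|A|<|W|$, and let $W/A$ be obtained by collapsing $A$ to one point $\ast$. A factor $(S,i)$ on $W$ is \textbf{inner} if $i\in A$ and $|S\cap A|\geq2$, and \textbf{outer} otherwise. For a monomial $Q$ on $W$, let $Q|_A$ be the monomial on $A$ consisting of $(S\cap A,i)$ for each inner factor $(S,i)$. Let $Q/A$ be the monomial on $W/A$ consisting of the images of the outer factors.
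\end{definition}

\begin{definition}
Let $T$ be a stable tree with leaves $V\cup\{a\}$, and let $f=(S,i)$ be a factor on $V$. We say that $f$ \textbf{lives at} the first vertex $u$ on the path from $i$ to $a$ for which $L(u)\cap S\neq\{i\}$. The \textbf{local factor} $f^T$ is the factor on $\Ch(u)$ with support $\{y:L(y)\cap S\neq\emptyset\}$ whose center is the child leading to $i$. The \textbf{anchor} is the child leading to the smallest element of $(L(u)\cap S)\setminus\{i\}$.
\end{definition}

By the choice of $u$, the anchor is different from the center of $f^T$.

\begin{definition}\label{def:slide}
Suppose $f$ lives at $u$ with anchor $q$. An \textbf{$f$-slide} on $T$ chooses a set $A\in\cA(f^T,q)$, inserts a vertex $u'$ in the edge above $u$, and moves the children outside $A$ to $u'$. We call the resulting stable tree $T_A$.

For $P=(f_1,\ldots,f_n)$ of type $\kUnd$, let $\Slide(P)$ be the set of sequences $T_0,\ldots,T_n$ in which $T_0$ is the star and $T_t$ is obtained from $T_{t-1}$ by an $f_t$-slide. We record such a sequence as the trivalent tree $T_n$, with each internal edge labeled by the step that created it.
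\end{definition}

In $T_A$, the children of $u$ form the set $A$. We identify the children of $u'$ with $\Ch_T(u)/A$, the child $u$ being the point $\ast$.

\begin{lemma}\label{lem:local}
Fix a list of factors on $V$, and let $Q$ consist of the local factors of those that live at $u$ in $T$. In $T_A$, the local factors at $u$ form $Q|_A$ and those at $u'$ form $Q/A$. The local factors at all other vertices are unchanged, with $u'$ replacing $u$ as a child of its parent.
\end{lemma}

\begin{proof}
In $T_A$, the set $L(u')$ is the old $L(u)$, the new $L(u)$ is $\bigcup_{y\in A}L(y)$, and all other sets $L(\cdot)$ are unchanged. So only the factors that lived at $u$ are affected. Such a factor $(S,i)$ still lives at $u$ exactly when $\bigcup_{y\in A}L(y)$ contains $i$ and another element of $S$, that is, when its local factor is inner. Otherwise it lives at $u'$. The new supports and centers are then as stated.
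\end{proof}

\begin{proposition}\label{prop:count}
For every monomial $P$ of type $\kUnd$, we have $\int_{\Mbar_{0,n+3}}\psi_P=|\Slide(P)|$.
\end{proposition}

\begin{proof}
Let $f=(S,i)$ live at $u$ in $T$, with anchor $q$. On a curve with dual tree $T$, forgetting the points outside $S\cup\{a\}$ contracts the components strictly between $i$ and $u$, but not the component $u$. So the restriction of $\psi_f$ to $X_T$ is the class $\psi_{f^T}$, pulled back from the factor of $X_T$ indexed by $u$ (compare \cite[Section 3]{BELL}). Applying \eqref{eq:boundary} on that factor gives
$$\psi_f\cdot[X_T]=\sum_{A\in\cA(f^T,q)}[X_{T_A}].$$
Now multiply by the $n$ factors in order. Each $X_{T_n}$ is a point.
\end{proof}

\begin{lemma}\label{lem:slideagree}
The map $(T_0,\ldots,T_n)\mapsto T_n$ identifies $\Slide(\psi^{\kUnd})$ with $\Slide^\psi(\kUnd)$ and $\Slide(\omega^{\kUnd})$ with $\Slide^\omega(\kUnd)$.
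\end{lemma}

\begin{proof}
A $(V,i)$-slide is exactly an $i$-slide, so the image is as claimed for $\psi^{\kUnd}$.

For $\omega^{\kUnd}$, let $T^-$ be a stable tree with leaves $V_i\cup\{a\}$. An \emph{extension} of $T^-$ is a tree obtained by attaching the leaves $i+1,\ldots,n$ to internal vertices of $T^-$. In an extension, $(V_i,i)$ lives at the parent of $i$, and the children outside its local support are the leaves larger than $i$ attached there. These may move or stay freely. Thus the $(V_i,i)$-slides of the extensions of $T^-$ are precisely the extensions of the $i$-slides of $T^-$. Since $T_0$ is the only extension of the star on $a,b,c$, induction on $i$ shows that the image is $\Slide^\omega(\kUnd)$.

In both cases, if $i$ is the center of $f_t$, then $T_{t-1}$ is obtained from $T_t$ by contracting the edge above the parent of $i$. So $T_n$ determines the sequence.
\end{proof}

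\section{The main bijection}

We first show that one slide corresponds to cutting an admissible tree into two smaller admissible trees. We then identify admissible trees with tournament trees and assemble the bijection.

\subsection{Preliminaries}

Fix a linked monomial $Q$ on a set $W$, with first factor $f=(S_f,i)$, and fix $q\in S_f\setminus\{i\}$. Let $Q'$ be $Q$ with $f$ removed, and define
$$\cD=\{(A,\sigma,\rho): A\in\cA(f,q),\ \sigma\in\Adm(Q'|_A),\ \rho\in\Adm(Q'/A)\}.$$
We will construct inverse maps $\glue:\cD\to\Adm(Q)$ and $\cut:\Adm(Q)\to\cD$.

Given $A$, call a factor of $Q'$ \textbf{displaced} if it is outer and its center lies in $A$. These are the factors whose images in $Q'/A$ are centered at $\ast$. The support of a displaced factor meets $A$ only in its center. Since $Q$ is linked, all displaced factors therefore have the same center.

\subsection{The map $\glue$}

\begin{definition}
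Let $(A,\sigma,\rho)\in\cD$. Let $M$ be the set of displaced factors and $p$ their common center, with $p=i$ if $M$ is empty. The tree $\rho$ has $|M|+1$ branches at $\ast$. Delete $\ast$ and attach these branches to $\sigma$, using the edges that led to $\ast$: attach the branch containing $q$ at $i$, and all the others at $p$. The resulting tree on $W$ is $\glue(A,\sigma,\rho)$.
\end{definition}

\begin{lemma}\label{lem:glue}
The tree $\tau=\glue(A,\sigma,\rho)$ is admissible for $Q$.
\end{lemma}

\begin{proof}
Contracting the subtree $\sigma$ of $\tau$ gives $\rho$. So at a vertex outside $A$, conditions (A1) and (A2) for $\tau$ are the same as for $\rho$.

Let $v\in A$. Compared with $\sigma$, the vertex $v$ gains one edge for $f$ if $v=i$, and one edge for each displaced factor if $v=p$. This gives (A1). Call a branch of $\tau$ at $v$ \emph{old} if it intersects $A$, and \emph{new} otherwise. Each old branch contains exactly one branch of $\sigma$ at $v$. Let $J\subseteq Q_v$ be nonempty, and split $J\setminus\{f\}$ into its inner factors $J_1$ and its displaced factors $J_2$.
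\begin{enumerate}[(i)]
\item If $J_1\neq\emptyset$, then $J_1$ meets at least $|J_1|+1$ old branches, by (A2) for $\sigma$.
\item If $J_2\neq\emptyset$, then $v=p$. The branches of $\rho$ at $\ast$ lie in distinct branches of $\tau$ at $p$. At most one of these is old, and none is old if $p=i$. By (A2) for $\rho$, the set $J_2$ meets at least $|J_2|+1$ of them.
\item If $v=i$, then $f$ meets an old branch because $|A\cap S_f|\geq2$, and it meets the new branch containing $q$.
\end{enumerate}
If $f\notin J$, then (i) and (ii) show that $J$ meets at least $|J_1|+|J_2|+1$ branches. If $f\in J$, then $v=i$, and (i)--(iii) show that $J$ meets at least $|J_1|+1$ old and at least $|J_2|+1$ new branches. In both cases (A2) holds.
\end{proof}

\subsection{The map $\cut$}

Let $\tau\in\Adm(Q)$, and let $B$ be its branch at $i$ containing $q$. Put $W_0=W\setminus B$, and let $\tau_0$ be the subtree on $W_0$. We would like to take $A=W_0$, but $\tau_0$ may fail (A2). We now locate the failure.

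For $v\in W_0$, call the branch of $\tau$ at $v$ containing $q$ the \textbf{upper} branch, and call the others \textbf{lower}. The upper branch contains $B$, and the lower branches lie in $W_0$. For $J\subseteq Q'_v$, let $R(J)$ be the set of lower branches that $J$ meets. By (A2), we have $|R(J)|\geq|J|$.

\begin{definition}
Let $v\in W_0$. A nonempty set $J\subseteq Q'_v$ is \textbf{blocked} if it meets at most $|J|$ branches of $\tau_0$ at $v$. Equivalently, $|R(J)|=|J|$ and $J$ meets the upper branch only inside $B$. The vertex $v$ is \textbf{deficient} if it has a blocked set.
\end{definition}

\begin{lemma}\label{lem:deficient}
Each deficient vertex $v$ has a blocked set $M_v$ containing all its other blocked sets. Let $U_v$ be the union of the branches in $R(M_v)$. If deficient vertices exist, then there is a unique one $p$ closest to $i$, and all the others lie in $U_p$.
\end{lemma}

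\begin{proof}
If $J$ and $J'$ are blocked at $v$, then
$$|R(J\cup J')|\leq|R(J)|+|R(J')|-|R(J\cap J')|\leq|J|+|J'|-|J\cap J'|=|J\cup J'|.$$
Also $J\cup J'$ meets the upper branch only inside $B$. So $J\cup J'$ is blocked, and $M_v$ exists.

Every support in $M_v$ is contained in $\{v\}\cup B\cup U_v$. Let $u\neq v$ be deficient, and apply the linking condition to one factor from $M_u$ and one from $M_v$. It gives $u\in U_v$ or $v\in U_u$. Every vertex of $U_u$ is farther from $i$ than $u$ is. So if $p$ is a deficient vertex closest to $i$, every other deficient vertex lies in $U_p$, and $p$ is unique.
\end{proof}

\begin{definition}
If no vertex is deficient, put $A=W_0$ and $M=\emptyset$. Otherwise, put $A=W_0\setminus U_p$ and $M=M_p$, with $p$ as in Lemma \ref{lem:deficient}. Define $\cut(\tau)=(A,\sigma,\rho)$, where $\sigma$ is the subtree of $\tau$ on $A$ and $\rho$ is obtained by contracting it to $\ast$.
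\end{definition}

\begin{lemma}\label{lem:cut}
The triple $\cut(\tau)$ lies in $\cD$, and its set of displaced factors is $M$.
\end{lemma}

\begin{proof}
When $p$ exists, the supports in $M$ meet $A$ only in $p$. Since $Q$ is linked,
\begin{equation}\label{eq:sees}
\text{every factor of $Q$ centered in $A\setminus\{p\}$ has $p$ in its support.}
\end{equation}

We first show that $A\in\cA(f,q)$. Clearly $i\in A$ and $q\notin A$, so we need a second element of $A\cap S_f$. If no vertex is deficient, there is one because $f$ meets a lower branch at $i$. If $p\neq i$, we can take $p$, by \eqref{eq:sees}. If $p=i$, then $M\cup\{f\}$ meets at least $|M|+1$ lower branches at $i$, while $M$ meets only $|M|$. So $f$ meets a lower branch outside $R(M)$, and this branch lies in $A$.

Next let $v\in A$, and let $J\subseteq Q'_v\setminus M$ be nonempty. We claim that $J$ meets at least $|J|+1$ branches of $\sigma$ at $v$. If no vertex is deficient, this holds because $\sigma=\tau_0$. Otherwise there are two cases.

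\textbf{Case 1:} $v\neq p$. By Lemma \ref{lem:deficient}, $v$ is not deficient, so $J$ meets at least $|J|+1$ branches of $\tau_0$ at $v$. Deleting $U_p$ changes only the branch containing $p$, and $J$ still meets that branch by \eqref{eq:sees}.

\textbf{Case 2:} $v=p$. The set $J\cup M$ is not blocked, so it meets at least $|J|+|M|+1$ branches of $\tau_0$ at $p$. The only ones met by $M$ are the $|M|$ branches in $R(M)$. So $J$ meets at least $|J|+1$ others, and these are branches of $\sigma$.

This proves the claim. In particular, every factor of $Q'\setminus M$ centered in $A$ is inner, so $M$ is the set of displaced factors. The claim is now (A2) for $\sigma$. In passing from $\tau$ to $\sigma$, the vertex $i$ loses the edge to $B$ and the vertex $p$ loses $|M|$ further edges. This gives (A1) for $\sigma$.

Finally, consider $\rho$. The conditions at vertices other than $\ast$ are inherited from $\tau$. The branches at $\ast$ are $B$ and those in $R(M)$, which gives (A1). A nonempty $J\subseteq M$ meets at least $|J|+1$ branches of $\tau$ at $p$. Each of these is either in $R(M)$ or is the upper branch, which $J$ can meet only inside $B$. So $J$ meets at least $|J|+1$ branches at $\ast$.
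\end{proof}

\begin{theorem}\label{thm:split}
The maps $\cut$ and $\glue$ are inverse bijections between $\Adm(Q)$ and $\cD$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cut}, gluing $\cut(\tau)$ reattaches $B$ at $i$ and the branches in $R(M)$ at $p$. This returns $\tau$.

Conversely, let $\tau=\glue(A,\sigma,\rho)$, with $M$ and $p$ as in the definition of $\glue$. Since $\sigma$ and $\rho$ are determined by $\tau$ and $A$, it is enough to show that $\cut$ recovers $A$. Here $B$ is the branch of $\rho$ at $\ast$ containing $q$, and $W_0=A\sqcup U$, where $U$ is the union of the other $|M|$ branches at $\ast$.

By (A2) for $\sigma$, a set of inner factors is never blocked. If $M=\emptyset$, it follows that no vertex is deficient, and $\cut$ returns $W_0=A$.

If $M\neq\emptyset$, it follows that no vertex of $A\setminus\{p\}$ is deficient. The supports in $M$ lie in $\{p\}\cup B\cup U$, so $M$ is blocked at $p$, and $R(M)$ consists of the $|M|$ branches forming $U$. The path from $i$ to $p$ lies in $A$, so by Lemma \ref{lem:deficient}, $p$ is the deficient vertex closest to $i$. If $J$ is a nonempty set of inner factors at $p$, then $J\cup M$ meets at least $|J|+1$ branches of $\sigma$ as well as those in $R(M)$, so it is not blocked. Hence $M_p=M$ and $U_p=U$, and $\cut$ returns $A$.
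\end{proof}

\begin{remark}\label{rmk:nested}
Suppose that $S_f$ is contained in every other support. Then no vertex is deficient. Indeed, for $v\neq i$, every support contains the point $i$, which lies in the upper branch at $v$ and outside $B$. For $v=i$, a nonempty $J\subseteq Q'_i$ meets the same branches as $J\cup\{f\}$, so $|R(J)|\geq|J|+1$. In this case, $\cut$ simply cuts the edge at $i$ that points towards $q$.
\end{remark}

\subsection{Tournament trees of monomials}

Let $T$ be a trivalent tree in which $a$ and $b$ have a common neighbor. We call its other $n$ internal vertices \textbf{matches}, and we call the highest match the \textbf{final}. Given $\kUnd$, say that $j\in[n]$ \textbf{takes} the first $k_j$ matches on its path to $a$. We call $T$ a \textbf{$\kUnd$-bracket} if each $j$ has at least $k_j$ matches on its path and every match is taken exactly once.

If $j$ takes a match $u$, the child of $u$ that does not lead to $j$ is \textbf{beaten} by $j$. Let $E_{j,1},\ldots,E_{j,k_j}$ be the leaf sets of the vertices beaten by $j$, in order from $j$ towards $a$. Let $E_{j,0}$ be the rest of $V\setminus\{j\}$.

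\begin{definition}\label{def:tour}
For a monomial $P$ of type $\kUnd$, let $\Tour(P)$ be the set of $\kUnd$-brackets such that, for every $j\in[n]$,
\begin{enumerate}[label=(T\arabic*)]
\item $\min E_{j,1}>\cdots>\min E_{j,k_j}$, and
\item every nonempty $J\subseteq P_j$ meets at least $|J|+1$ of the sets $E_{j,0},\ldots,E_{j,k_j}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:touragree}
We have $\Tour(\omega^{\kUnd})=\Tour(\kUnd)$.
\end{lemma}

\begin{proof}
Put $\mu(u)=\min L(u)$. Of the two children of a match, call the one with smaller $\mu$ \emph{low} and the other \emph{high}. We also regard the final as high. Let $h(u)$ be the leaf reached from $u$ by repeatedly passing to the high child, with $h(u)=u$ for a leaf. We show that both sets consist of the trees for which
\begin{equation}\label{eq:high}
\text{each $j\in[n]$ equals $h(u)$ for exactly $k_j$ matches $u$.}
\end{equation}

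For $P=\omega^{\kUnd}$, since $b\in E_{j,0}$, conditions (T1) and (T2) together say that
$$j>\min E_{j,1}>\cdots>\min E_{j,k_j}.$$
This means that every beaten child is low. So in a tree of $\Tour(\omega^{\kUnd})$, each match $u$ is taken by $h(u)$, and \eqref{eq:high} holds. Conversely, the matches with $h(u)=j$ always form an initial segment of the path from $j$ to $a$. So \eqref{eq:high} implies that $T$ is a $\kUnd$-bracket whose beaten children are all low.

It remains to show that $h(u)$ wins the round played at $u$ in the lazy tournament. Order the matches by decreasing $\mu$. Matches with equal $\mu$ lie on one path to $a$, and we order them from bottom to top. We claim that the rounds are played in this order, and that the edge above $u$ is labeled $\mu(u)$ if $u$ is low and $h(u)$ if $u$ is high. The leaf edges below the matches already have these labels.

Suppose the claim holds before the match $u$. Any unplayed match $x$ whose two lower edges are labeled has labels $\mu(x)<h(x)$ on them. The match $u$ is of this kind, and every other such match has smaller $\mu$. The only other available pair is $a,b$. So $u$ is played next, and $h(u)$ wins.

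If $u$ is low, its sibling is a leaf or has been played, and the sibling's edge has a label larger than $\mu(u)$ and different from $h(u)$. So the edge above $u$ is labeled $\mu(u)$. If $u$ is high and is not the final, its sibling is either a leaf smaller than $\mu(u)$ or an unplayed match, and the edge above its parent is unlabeled. If $u$ is the final, those two edges are labeled $b$ and $a$. In either case the edge above $u$ is labeled $h(u)$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:bracket}
For every monomial $P$ of type $\kUnd$, there is an explicit bijection $\beta:\Adm(P)\to\Tour(P)$.
\end{lemma}

\begin{proof}
Set $k_c=0$. Let $\tau$ be a tree on $V$ satisfying (A1), and root it at its leaf $b$. Each $v\neq b$ has $k_v$ children. List them as $y_1,\ldots,y_{k_v}$ so that the minima of their subtrees decrease. Working up from the leaves, define binary trees
$$\beta_v=(\cdots((v,\beta_{y_1}),\beta_{y_2}),\ldots,\beta_{y_{k_v}}).$$
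Let $\beta(\tau)$ be $\beta_y$ with $a$ and $b$ restored, where $y$ is the neighbor of $b$. In this tree, $v$ takes exactly the $k_v$ matches created in forming $\beta_v$. So $\beta(\tau)$ is a $\kUnd$-bracket satisfying (T1), and the sets $E_{j,0},\ldots,E_{j,k_j}$ are the branches of $\tau$ at $j$.

Conversely, let $T$ be a $\kUnd$-bracket satisfying (T1). For $v\in V\setminus\{b\}$, let $\fin(v)$ be the last match taken by $v$, or the leaf $v$ if $k_v=0$. Let $x$ be a beaten vertex or the final. Let $v$ be the leaf that takes $x$, or $x$ itself if $x$ is a leaf. Then $v$ does not take the parent of $x$, so $x=\fin(v)$. There are $n+1$ such vertices $x$, so they are exactly the $n+1$ vertices $\fin(v)$.

Join $v$ to the leaf that beats $\fin(v)$, or to $b$ if $\fin(v)$ is the final. Following these edges moves $\fin$ strictly upwards until $b$ is reached. So they form a tree rooted at $b$ in which each $v\neq b$ has $k_v$ children. By (T1), this construction is inverse to $\beta$. Under this correspondence, (A2) becomes (T2).
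\end{proof}

\subsection{Constructing the full bijection}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula}]
Let $P=(f_1,\ldots,f_n)$ be linked, and let $T_0,\ldots,T_t$ be obtained by performing the first $t$ slides. For an internal vertex $u$ of $T_t$, let $P^{t,u}$ be the monomial on $\Ch(u)$ formed by the local factors of those among $f_{t+1},\ldots,f_n$ that live at $u$. It is linked: if the center of one factor lies in the support of another, then the same is true of their local factors.

Define a \textbf{state at time $t$} to be such a sequence $T_0,\ldots,T_t$, together with a tree $\tau_u\in\Adm(P^{t,u})$ for each internal vertex $u$ of $T_t$. A state at time $0$ is an element of $\Adm(P)$. At time $n$, every $\Ch(u)$ has two elements and every $P^{n,u}$ is empty, so each $\tau_u$ is the unique tree on two vertices. Thus a state at time $n$ is an element of $\Slide(P)$.

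Given a state at time $t-1$, let $f_t$ live at $u$ with anchor $q$. Apply Theorem \ref{thm:split} with $Q=P^{t-1,u}$, and write $\cut(\tau_u)=(A,\sigma,\rho)$. Perform the $f_t$-slide given by $A$, place $\sigma$ at $u$ and $\rho$ at $u'$, and leave the other trees alone. By Lemma \ref{lem:local} and Theorem \ref{thm:split}, this is a bijection from the states at time $t-1$ to the states at time $t$. Its inverse is given by $\glue$.

Composing these $n$ maps gives a bijection $\kappa:\Adm(P)\to\Slide(P)$. We set $F=\beta\circ\kappa^{-1}$. Lemmas \ref{lem:slideagree} and \ref{lem:touragree} complete the proof of Theorem \ref{thm:main}, and Proposition \ref{prop:count} gives Theorem \ref{thm:formula}.
\end{proof}

\subsection{Explicit examples of the bijection}

\begin{example}\label{ex:omega}
Let $P=\omega^{\kUnd}$ with $\kUnd=(0,0,1,1,2,0,3,1)$, the composition used in the running example of \cite{RB}. The following tree $\tau$ is admissible.
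\begin{center}
\begin{tikzpicture}[scale=0.9,every node/.style={circle,draw,inner sep=1pt,minimum size=14pt}]
\node (b) at (0,0) {$b$};
\node (v7) at (1.3,0) {$7$};
\node (v6) at (0.8,-1) {$6$};
\node (v1) at (1.8,-1) {$1$};
\node (v3) at (2.6,0) {$3$};
\node (v5) at (3.9,0) {$5$};
\node (v2) at (3.9,-1) {$2$};
\node (v8) at (5.2,0) {$8$};
\node (v4) at (6.5,0) {$4$};
\node (c) at (7.8,0) {$c$};
\draw (b)--(v7)--(v3)--(v5)--(v8)--(v4)--(c);
\draw (v6)--(v7)--(v1);
\draw (v5)--(v2);
\end{tikzpicture}
\end{center}
By Remark \ref{rmk:nested}, each step cuts one edge. The steps are as follows.
\begin{center}
\begin{tabular}{c|c|c|l}
step & center & smallest leaf of anchor & leaves below the new edge\\\hline
1 & 3 & $b$ & $c,2,3,4,5,8$\\
2 & 4 & $c$ & $2,3,4,5,8$\\
3 & 5 & $2$ & $3,4,5,8$\\
4 & 5 & $3$ & $4,5,8$\\
5 & 7 & $b$ & $c,1,\ldots,8$\\
6 & 7 & $c$ & $1,6,7$\\
7 & 7 & $1$ & $6,7$\\
8 & 8 & $4$ & $5,8$
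\end{tabular}
\end{center}
So $F$ matches the slide tree and tournament tree
\begin{align*}
\kappa(\tau)&=((1,(6,7)),(c,(2,(3,(4,(5,8)))))),\\
\beta(\tau)&=((((7,6),1)),(3,((5,2),(8,(4,c))))).
\end{align*}
\end{example}

\begin{example}
Let $P$ have factors $(\{b,c,1,2\},1)$, $(\{b,c,2,3\},2)$, and $(\{b,c,1,3\},3)$. It is linked, although no support contains another. All six paths from $b$ to $c$ through $1,2,3$ are admissible, so $\int\psi_P=6$.

Let $\tau$ be the path $b,3,1,2,c$. In the first step $B=\{b,3\}$, and the vertex $2$ is deficient with $U_2=\{c\}$. So $A=\{1,2\}$, the second factor is displaced, and $\rho$ is the path $b,3,\ast,c$. The next two steps have no deficient vertices. We obtain $\kappa(\tau)=(3,(c,(1,2)))$ and $\beta(\tau)=(3,(1,(2,c)))$.
\end{example}

\section{Flagged monomials and words}

We use a variant of the Pr\"ufer code \cite{Pr}.

\begin{definition}\label{def:code}
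Let $w$ be a word of content $\kUnd$. We maintain a partition of $V\setminus\{b\}$ into \textbf{teams}, each with a \textbf{captain}, beginning with singletons. In round $r=1,\ldots,n$:
\begin{enumerate}
\item Call a team \textbf{idle} if its captain does not occur in $w_r\cdots w_n$.
\item Choose the idle team with the largest minimum, and call this minimum $x_r$.
\item Join its captain to $w_r$ by an edge, and merge it into the team of $w_r$, whose captain remains $w_r$.
\end{enumerate}
Finally, join the last captain to $b$. Call the resulting tree $\tau(w)$.
\end{definition}

In round $r$ there are $n+2-r$ teams and only $n+1-r$ remaining letters, so an idle team exists. Only the captains of idle teams are ever replaced, so $w_r$ is still a captain.

\begin{lemma}\label{lem:code}
The map $w\mapsto\tau(w)$ is a bijection from the words of content $\kUnd$ to the trees on $V$ in which $b$ and $c$ are leaves and each $j\in[n]$ has degree $k_j+1$.
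\end{lemma}

\begin{proof}
When $\tau(w)$ is rooted at $b$, each $j$ has $k_j$ children. At every stage, a team consists of its captain and the full subtrees of some of the captain's children. It is idle exactly when it contains all the children of its captain.

So, given any tree with these degrees, run the same process with this description of idleness, and let $w_r$ be the parent of the chosen captain. While there are at least two teams, a captain farthest from $b$ has an idle team, and the neighbor of $b$ does not. Also, the parent of the chosen captain is a captain, since any other vertex has all its children in its own team. So the process runs for $n$ rounds and records each $j$ once for each of its children. The two descriptions of idleness then agree, and the two constructions are inverse.
\end{proof}

\begin{lemma}\label{lem:threshold}
We have $x_1\geq\cdots\geq x_n$. Moreover, for $m\in[n]$, we have $x_r\leq m$ if and only if the set $Z=\{j\in[n]:j>m,\ j\notin\{w_r,\ldots,w_n\}\}$ has fewer than $r$ elements.
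\end{lemma}

\begin{proof}
A team that is idle in round $r+1$ either was idle and not chosen in round $r$, or is the newly merged team. In both cases its minimum is at most $x_r$.

If $x_r>m$, the captains of the teams chosen in rounds $1,\ldots,r$ are therefore $r$ distinct elements of $Z$. If $x_r\leq m$, then in round $r$ each idle team has its minimum outside $Z$, and each other team has its captain outside $Z$. So $|Z|\leq(n+1)-(n+2-r)=r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
A flagged monomial is linked. Using $\kappa$, $\beta$, and Lemma \ref{lem:code}, it is enough to show that $\tau(w)$ satisfies (A2) exactly when $w$ satisfies \eqref{eq:words}.

Fix $j$, put $k=k_j$, and let $\ell_1\geq\cdots\geq\ell_k$ be the levels of the factors at $j$. Let $y_1>\cdots>y_k$ be the minima of the branches at $j$ that do not contain $b$. Any $k-s+1$ of the supports at $j$ have union containing $V_{\ell_s}$, with equality for the lowest levels. Every support meets the branch containing $b$. So (A2) holds at $j$ if and only if, for each $s$, at least $k-s+1$ of the $y$'s are at most $\ell_s$. This says that $y_s\leq\ell_s$ for each $s$.

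Suppose the $s$th occurrence of $j$ is in position $r$. Then $m_r=\ell_s$ by definition, and $x_r=y_s$ because the $x$'s weakly decrease. Thus (A2) holds everywhere if and only if $x_r\leq m_r$ for all $r$. By Lemma \ref{lem:threshold}, this is \eqref{eq:words}.
\end{proof}

\begin{example}
For $P=\psi^{\kUnd}$, every word satisfies \eqref{eq:words}, and we recover the multinomial coefficient. For $P=\omega^{\kUnd}$, we have $m_r=w_r$. Place each label $r$ in column $w_r$. Then \eqref{eq:words} says that fewer than $r$ columns to the right of $r$ have all their entries smaller than $r$. This is the condition defining column-restricted parking functions \cite{CGM}, in the conventions of \cite{RB}. The tree of Example \ref{ex:omega} has word $75748537$.
\end{example}

\section{Sharpness and the case $\kUnd=(1,1,1)$}

\subsection{Monomials that are not linked}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
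Choose $i\neq j$ with $k_i,k_j>0$. Let $P$ have the factors $f=(\{b,c,i\},i)$ and $g=(\{b,c,j\},j)$, and give every other factor the support $V$. Only the pair $f,g$ violates the linking condition. Let $P^+$ be obtained by replacing $f$ with $f^+=(\{b,c,i,j\},i)$. Then $P^+$ is linked.

For a tree satisfying (A1), condition (A2) is automatic for any set containing a factor with support $V$. So the tree is admissible for $P$ exactly when $i$ and $j$ both lie on the path from $b$ to $c$. The same is true for $P^+$. Indeed, $g$ forces $j$ onto that path, and if $i$ were off the path then $b,c,j$ would lie in one branch at $i$. By Lemma \ref{lem:bracket} and Theorem \ref{thm:formula},
$$|\Tour(P)|=|\Adm(P)|=|\Adm(P^+)|=\int\psi_{P^+}.$$

By Proposition \ref{prop:count}, it remains to show that $\int\psi_{P^+}>\int\psi_P$. Let $P'$ be $P$ with $f$ removed. Applying \eqref{eq:boundary} to $f$ and $f^+$ with $q=b$ gives
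$$\int\psi_{P^+}-\int\psi_P=\sum_{\{i,j\}\subseteq A\subseteq[n]}\ \int_{D_A}\psi_{P'}.$$
Every term is nonnegative, since the classes are nef.

The composition $\kUnd$ has $\sum_{k_v>0}(k_v-1)$ zero entries. So we may choose $A$ to consist of $i$, $j$, and $k_i+k_j-2$ points $z$ with $k_z=0$. Its term is $\int\psi_{P'|_A}\cdot\int\psi_{P'/A}$. The first integral is
$$\int_{\Mbar_{0,A\cup\{a\}}}\psi_i^{k_i-1}\psi_j^{k_j-1}=\binom{k_i+k_j-2}{k_i-1}>0.$$
The monomial $P'/A$ has $|V/A|-2$ factors. One is $(\{b,c,\ast\},\ast)$ and the rest have full support, so it is linked. It has an admissible tree: put all its centers on a path from $b$ to $c$, and attach the remaining points as leaves so as to satisfy (A1). So the second integral is positive by Theorem \ref{thm:formula}.
\end{proof}

\begin{remark}
No condition invariant under relabeling can replace (A2) in Theorem \ref{thm:formula} for all monomials. For $\kUnd=(1,1)$, the only trees satisfying (A1) are the paths $b,1,2,c$ and $b,2,1,c$. The monomial $P$ above has degree $1$, since it fixes the positions of $1$ and $2$ relative to $a,b,c$. But exchanging $1$ and $2$ preserves its set of factors and exchanges the two paths.

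The convention that $a$ is never forgotten is needed for the same reason. The product of $\psi_2$ with the pullback of $\psi_1$ from $\Mbar_{0,\{b,c,1,2\}}$ has degree $1$. It is preserved by exchanging $b$ and $c$, which again exchanges the two paths.

We have not found a rule for unlinked monomials that breaks these symmetries. We also do not know whether $|\Slide(P)|\leq|\Tour(P)|$ always holds.
\end{remark}

\subsection{The case $\kUnd=(1,1,1)$}

The points $\Slide^\omega(\kUnd)$ are a limit of intersections of hyperplanes, with $k_r$ of them pulled back along $|\omega_r|$ \cite{GGL22}. A geometric strengthening of Proposition \ref{prop:known} would realize $\Tour(\kUnd)$ as another such limit. This is asked for in \cite[Section 1.3]{GGL22} and achieved there for several families of compositions. It is not possible in general.

\begin{proposition}
There is no sequence of triples of hyperplanes $H_r\subset\PP^r$, $r=1,2,3$, for which the intersections $\bigcap_r|\omega_r|^{-1}(H_r)\subset\Mbar_{0,6}$ are finite and converge to $\Tour(1,1,1)$.
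\end{proposition}

\begin{proof}
By \eqref{eq:high}, $\Tour(1,1,1)$ consists of the six trees $(((c,x),y),z)$ with $\{x,y,z\}=\{1,2,3\}$. Normalize smooth curves so that $p_a=\infty$, $p_b=1$, and $p_c=0$. Convergence to $(((c,x),y),z)$ then means $p_x\ll p_y\ll p_z\ll1$, where $s\ll s'$ means $s/s'\to0$.

Suppose such a sequence exists. A finite intersection varies continuously, counted with multiplicity, when the hyperplanes are perturbed. So we may assume that each triple is general and cuts out six distinct smooth curves. Then $H_1$ and $H_2$ cut out two points $(p_1,p_2)$ of $M_{0,5}$. Over each of them, the values of $p_3$ are the three zeros $r_1,r_2,r_3$ of
$$\frac{\gamma_b}{\zeta-1}+\frac{\gamma_c}{\zeta}+\frac{\gamma_1}{\zeta-p_1}+\frac{\gamma_2}{\zeta-p_2}=\frac{\Gamma\,(\zeta-r_1)(\zeta-r_2)(\zeta-r_3)}{\zeta(\zeta-1)(\zeta-p_1)(\zeta-p_2)}.$$
Here $\Gamma\neq0$, and the $\gamma_j$ are the coefficients of $H_3$. They are the same for both points.

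Forgetting $3$ sends three of the tournament points to $((c,1),2)$ and three to $((c,2),1)$. So one of our two points converges to $((c,1),2)$, and over it the zeros can be ordered so that
$$r_1\ll p_1\ll r_2\ll p_2\ll r_3\ll1.$$
Taking residues at $p_1$ and $p_2$ gives $\gamma_1\sim\Gamma r_2r_3/p_2$ and $\gamma_2\sim\Gamma r_3$. Hence $\gamma_1/\gamma_2\sim r_2/p_2\to0$. The same computation at the other point gives $\gamma_2/\gamma_1\to0$, a contradiction.
\end{proof}

An iterated limit of finite intersections yields such a sequence by a diagonal argument. So the iterated limits used in \cite{GGL22} are also ruled out.

\end{document}
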